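\documentclass{article}
\usepackage[text={6.5in,9.2in},centering,letterpaper]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\sech}{sech}

\title{An elementary construction of pulse solutions for a Klausmeier model with spatially varying coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bastiaansen, Chirilus-Bruckner and Doelman used geometric singular perturbation theory and exponential dichotomies to show that an extended Klausmeier model with symmetric, spatially varying coefficients has two stationary pulse solutions. We give a short proof of their theorem that needs only a scalar Riccati equation, variation of constants and the contraction principle. The proof also allows larger coefficients, shows that the pulses are positive, and gives error bounds on the whole line that are uniform in the coefficients.
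\end{abstract}

\section{Introduction}

When two interacting species diffuse at very different rates, the less mobile one can concentrate in narrow pulses. In dryland ecology, such pulses represent patches of vegetation $V$ that feed on water $U$~\cite{Kla}. The influence of the terrain on these patches is described by the extended Klausmeier model
\begin{equation}\label{eq:model}
\left\{
\begin{aligned}
\partial_t U &= \partial_x^2 U + f(x)\partial_x U + g(x)U + a - U - UV^2,\\
\partial_t V &= D^2\partial_x^2 V - mV + UV^2,
\end{aligned}
\right.
\end{equation}
where $x\in\mathbb{R}$ and $a,m,D>0$. For $f=g=0$ this is a form of the Gray-Scott model, whose pulses were constructed geometrically in~\cite{DKZ}. For varying $f$ and $g$, the existence of two stationary pulses is the main theorem of Bastiaansen, Chirilus-Bruckner and Doelman~\cite[Theorem 1]{BCD}. It underlies the stability analysis in that paper, and multi-pulse solutions on periodic terrains have since been obtained in~\cite{BdR}.

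The proof in~\cite{BCD} takes place in a five-dimensional phase space. Fenichel theory~\cite{Fen} provides the stable and unstable manifolds of a slow manifold, and a Melnikov-type computation locates their intersection and the associated take-off and touch-down curves. Roughness of exponential dichotomies~\cite{Cop} then gives bounds on projections, which are converted to bounds on slopes in order to close the orbit.

The aim of this article is to prove the same theorem directly, from three observations. First, the stationary $V$-equation expresses $UV^2$ linearly in $V$. Hence $U$ is an \emph{affine} function of $V$, given by two quadratures. Second, if we prescribe the shape of $V$ and take its amplitude inversely proportional to $U(0)$, then $U(0)$ satisfies an \emph{exact} quadratic equation, whose roots give the two pulses. Third, once a root is chosen, the deviation $\psi$ of the shape from $\omega(\xi)=\frac32\sech^2(\xi/2)$ satisfies
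\[
-\ddot\psi+\psi-2\omega\psi=\psi^2+\mathcal{O}(\varepsilon^2),\qquad \varepsilon=a/m .
\]
The operator on the left contains neither parameters nor $f$ and $g$, and has an explicit inverse on even functions. One application of the contraction principle therefore completes the proof.

Several ingredients come from earlier work. The construction of symmetric spikes by perturbing $\omega$ among even functions goes back at least to Takagi~\cite{Tak}. Eliminating the slow component with a Green's function, and scaling the spike by the central value of that component, are standard in the work of Wei and Winter~\cite{WW}. The closest result of this type is that of Ishii and Kurata~\cite{IK}, on a heterogeneous Schnakenberg model on an interval. Cancelling $UV^2$ between the two equations is the device behind the exact Gray-Scott solutions of Hale, Peletier and Troy~\cite{HPT}. Finally, Chirilus-Bruckner, van Vianen and Veerman~\cite{CVV} observed, within a geometric construction of fronts in another system, that a Riccati equation avoids the size restrictions that come with roughness. Our contribution is to combine these ideas so that the slow problem is linear and the amplitude equation is solved exactly \emph{before} perturbing. As a result, we need neither invariant manifolds nor the nonlocal linearized operator of the usual analytic approach.

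Sections~\ref{sec:slow} and~\ref{sec:fast} treat the slow and the fast linear equation. The existence results are stated in section~\ref{sec:results}, where Corollary~\ref{cor:BCD} contains the theorem of~\cite{BCD}, and are proved in section~\ref{sec:proofs}. A brief discussion follows in section~\ref{sec:discussion}.

\subsection{Assumptions}

Throughout, $f$ and $g$ are continuous, $\gamma\in(0,1)$ is fixed, and
\begin{align*}
\mathbf{(H1):}\qquad & f \text{ is odd and } g \text{ is even};\\
\mathbf{(H2):}\qquad & \delta:=\sup_{x\in\mathbb{R}}\sqrt{f(x)^2+g(x)^2}\le 1-\gamma .
\end{align*}
Assumption (H1) is the symmetry assumption of~\cite{BCD}, and (H2) relaxes the condition $\delta<\frac14$ imposed there. The letter $C$ denotes positive constants that may change from line to line and \emph{depend only on $\gamma$}. For continuous functions on $[0,\infty)$ we write
\[
\|r\|_{(\sigma)}:=\sup_{\xi\ge0}e^{\sigma\xi}|r(\xi)| .
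\]

\section{Construction of stationary pulse solutions}

As in~\cite{BCD}, we set
\begin{equation}\label{eq:scaling}
\varepsilon=\frac am,\quad \mu=\frac{m\sqrt m\,D}{a^2},\quad \kappa=\varepsilon^2\mu=\frac{D}{\sqrt m},\quad x=\kappa\xi,\quad U=a\mu\,u(\xi),\quad V=\frac{a}{D\sqrt m}\,v(\xi),
\end{equation}
and $\hat u(x)=\mu u(x/\kappa)$. Primes and dots denote derivatives with respect to $x$ and $\xi$, respectively. With $L:=-\partial_x^2-f\partial_x+1-g$, the stationary problem for~\eqref{eq:model} becomes
\begin{equation}\label{eq:stationary}
L\hat u=1-\kappa^{-1}(uv^2)(x/\kappa),\qquad v-\ddot v=uv^2 .
\end{equation}
Substituting the second equation in the first gives the equivalent system
\begin{align}
L\hat u&=1-\kappa^{-1}(v-\ddot v)(x/\kappa),\label{eq:slow}\\
v-\ddot v&=uv^2,\label{eq:fast}
\end{align}
in which~\eqref{eq:slow} is linear. By (H1), a solution on $[0,\infty)$ with $\dot u(0)=\dot v(0)=0$ extends to an even solution on $\mathbb{R}$. We therefore work on the half-line.

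\subsection{The slow linear equation}\label{sec:slow}

\begin{lemma}[\underline{Riccati equation}]\label{lem:riccati}
The equation $c'=c^2-1+g-fc$ has a solution on $[0,\infty)$ with $1-\delta\le c\le1+\delta$.
\end{lemma}

\begin{proof}
If $\delta=0$, take $c=1$. Otherwise, at $c=1\pm\delta$ we have $c^2-1=\pm\delta(1+c)$, while $|g-fc|\le\delta\sqrt{1+c^2}<\delta(1+c)$. Hence $[1-\delta,1+\delta]$ is invariant for decreasing $x$. The values $c(0)$ of the solutions that remain in this interval on $[0,n]$ thus form a nonempty compact set. These sets decrease with $n$, and any common point gives the required solution.
\end{proof}

Put $k:=(1-g)/c\in[\gamma/2,2/\gamma]$ and $\phi(x):=\exp(-\int_0^xc)$, so that
\begin{equation}\label{eq:phi}
e^{-2x}\le\phi(x)\le e^{-(1-\delta)x}.
\end{equation}
For $w\in C^2$ and $y:=w+w'/c$, the Riccati equation gives $y'-ky=-Lw/c$. Thus $Lw=h$ is equivalent to
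\begin{equation}\label{eq:factor}
y'=ky-h/c,\qquad w'=c\,(y-w).
\end{equation}
For bounded continuous $h$, a solution $w=:Sh$ with $w'(0)=0$ is therefore given by
\begin{equation}\label{eq:S}
y(x)=\int_x^\infty e^{-\int_x^tk}\,\frac{h(t)}{c(t)}\,dt,\qquad
w(x)=\phi(x)\left(y(0)+\int_0^x\frac{c(t)y(t)}{\phi(t)}\,dt\right).
\end{equation}
We apply the linear operator $S$ to each of the two source terms in~\eqref{eq:slow}.

\begin{lemma}[\underline{Background state}]\label{lem:background}
The even extension of $b:=S1$ is the only bounded solution of $Lb=1$ on $\mathbb{R}$, and
\begin{equation}\label{eq:b}
\frac1{1+\delta}\le b\le\frac1{1-\delta},\qquad |b'|\le\frac{2\delta}{1-\delta}.
\end{equation}
The bounded solutions of $Lw=0$ on $[0,\infty)$ are precisely the multiples of $\phi$.
\end{lemma}

\begin{proof}
Let $h=1$ in~\eqref{eq:S}. Since $1/c=k/(1-g)$ and $\int_x^\infty k(t)e^{-\int_x^tk}\,dt=1$, the value $y(x)$ is a weighted average of $1/(1-g)$. Since $c/\phi=(1/\phi)'$, the value $b(x)$ is a weighted average of $y$. So both lie in $[\frac1{1+\delta},\frac1{1-\delta}]$, and $b'=c(y-b)$ yields~\eqref{eq:b}.

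By~\eqref{eq:factor}, $L\phi=0$. Conversely, let $w$ be bounded on $[0,\infty)$ with $Lw=0$, so that $y'=ky$. If $y\not\equiv0$, then $w'=c(y-w)$ tends to $+\infty$ or to $-\infty$, which is impossible. Hence $w'=-cw$, that is, $w=w(0)\phi$. If $w$ is a bounded solution on $\mathbb{R}$, this applies to both $w(x)$ and $w(-x)$. Then $w'(0)=-c(0)w(0)=c(0)w(0)$, so $w\equiv0$, which proves uniqueness of $b$.
\end{proof}

We write $b_0:=b(0)$ and $c_0:=c(0)$. In the notation of~\cite{BCD}, Lemma~\ref{lem:background} identifies the bounded solution, the normalized decaying solutions and the slope of the stable line as
\begin{equation}\label{eq:dictionary}
\hat u_b=b,\qquad \hat u_\pm(x)=\phi(|x|)\quad(\pm x\ge0),\qquad C^s(0)=-c_0 .
\end{equation}

\begin{lemma}[\underline{Concentrated sources}]\label{lem:source}
Let $0<\kappa\le\frac14$ and $\|r\|_{(1)}<\infty$. Then $w=S_\kappa r:=S[\kappa^{-1}r(\cdot/\kappa)]$ satisfies
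\begin{align}
|w|+|w'|&\le C\|r\|_{(1)}\,\phi,\label{eq:w1}\\
|w-w(0)\phi|&\le C\kappa\|r\|_{(1)}\,\phi,\label{eq:w2}\\
\Big|w(0)-\frac1{c_0}\int_0^\infty r\,d\xi\Big|&\le C\kappa\|r\|_{(1)}.\label{eq:w3}
\end{align}
\end{lemma}

\begin{proof}
By~\eqref{eq:S} and~\eqref{eq:phi},
\[
|y(x)|\le\gamma^{-1}\|r\|_{(1)}\,e^{-x/\kappa}\le\gamma^{-1}\|r\|_{(1)}\,e^{-x/(2\kappa)}\phi(x).
\]
Inserting this in the formula for $w$ and in $w'=c(y-w)$ gives~\eqref{eq:w1} and~\eqref{eq:w2}. Moreover, $w(0)=\int_0^\infty H(\kappa\xi)r(\xi)\,d\xi$ with $H(x)=e^{-\int_0^xk}/c(x)$. Since $H(0)=1/c_0$ and $|H'|\le C$, we obtain~\eqref{eq:w3}.
\end{proof}

\subsection{The fast linear equation}\label{sec:fast}

The function $\omega(\xi)=\frac32\sech^2(\xi/2)$ satisfies
\begin{equation}\label{eq:omega}
\omega-\ddot\omega=\omega^2,\qquad \int_0^\infty\omega\,d\xi=\int_0^\infty\omega^2\,d\xi=3,\qquad \tfrac32e^{-|\xi|}\le\omega\le6e^{-|\xi|},\qquad |\dot\omega|,|\ddot\omega|\le\omega .
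\end{equation}
Let $X$ be the Banach space of all $\psi\in C^2([0,\infty))$ with $\dot\psi(0)=0$ and
\[
\|\psi\|:=\|\psi\|_{(1)}+\|\dot\psi\|_{(1)}+\|\ddot\psi\|_{(1)}<\infty .
\]

\begin{lemma}[\underline{Inverse of the fast operator}]\label{lem:fast}
There is a linear map $T$ that assigns to each continuous $n$ with $\|n\|_{(3/2)}<\infty$ a solution $\psi=Tn\in X$ of $-\ddot\psi+\psi-2\omega\psi=n$, with $\|Tn\|\le C\|n\|_{(3/2)}$.
\end{lemma}

\begin{proof}
One solution of the homogeneous equation is $\dot\omega$. Let $\zeta$ be the solution with $\zeta(0)=1$, $\dot\zeta(0)=0$. Gronwall's inequality gives $|\zeta|+|\dot\zeta|\le\exp\int_0^\xi(1+2\omega)\le e^{\xi+6}$, and the Wronskian is $\ddot\omega\zeta-\dot\omega\dot\zeta=\ddot\omega(0)=-\frac34$. Hence
\[
\psi(\xi):=\frac43\left(\dot\omega(\xi)\int_0^\xi\zeta n\,d\eta+\zeta(\xi)\int_\xi^\infty\dot\omega n\,d\eta\right)
\]
solves the equation, with $\dot\psi(0)=0$. The two integrals are bounded by $C\|n\|_{(3/2)}$ and $C\|n\|_{(3/2)}e^{-5\xi/2}$, respectively. This gives the bounds for $\psi$ and $\dot\psi$, and the equation gives the bound for $\ddot\psi$.
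\end{proof}

\subsection{Existence results}\label{sec:results}

\begin{theorem}[\underline{Existence of two pulses}]\label{thm:main}
There are $\varepsilon_0,C>0$, depending only on $\gamma$, with the following property. Let (H1) and (H2) hold, and let
\begin{equation}\label{eq:condition}
0<\varepsilon<\varepsilon_0,\qquad 0<12\mu\le c_0b_0^2-\gamma .
\end{equation}
Then for each of the two values
\begin{equation}\label{eq:u0}
u_0=\frac{b_0\pm\sqrt{b_0^2-12\mu/c_0}}{2\mu}=\frac{\hat u_b(0)\pm\sqrt{\hat u_b(0)^2+12\mu/C^s(0)}}{2\mu}
\end{equation}
system~\eqref{eq:stationary} has an even solution with $u,v>0$ such that, for all $\xi\in\mathbb{R}$,
\begin{align}
\left|u(\xi)-\frac{b(\kappa\xi)-(b_0-\mu u_0)\phi(\kappa|\xi|)}{\mu}\right|&\le C\varepsilon^2\phi(\kappa|\xi|),\label{eq:est-u}\\
|\dot u(\xi)-\varepsilon^2b'(\kappa\xi)|&\le C\varepsilon^2\phi(\kappa|\xi|),\label{eq:est-p}\\
|u_0v(\xi)-\omega(\xi)|+|u_0\dot v(\xi)-\dot\omega(\xi)|&\le C\varepsilon^2e^{-|\xi|}.\label{eq:est-v}
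\end{align}
The two solutions are distinct.
\end{theorem}

In~\cite{BCD}, system~\eqref{eq:stationary} is written in the variables $(s,u,p,v,q)=(\kappa\xi,u,\dot u/\varepsilon,v,\dot v)$, in which it reads
\begin{equation}\label{eq:firstorder}
\begin{gathered}
\dot s=\varepsilon^2\mu,\qquad \dot u=\varepsilon p,\qquad
\dot p=\varepsilon\left[\varepsilon^2\mu^2(1-g(s))u-\varepsilon\mu f(s)p-\varepsilon^2\mu+uv^2\right],\\
\dot v=q,\qquad \dot q=v-uv^2 .
\end{gathered}
\end{equation}
The next statement contains~\cite[Theorem 1]{BCD}. That theorem asserts the existence of some $\mu^*\in(0,\frac1{12})$, and allows $\varepsilon^*$ and $\delta^*$ to depend on $\mu$.

\begin{corollary}[\underline{The theorem of Bastiaansen, Chirilus-Bruckner and Doelman}]\label{cor:BCD}
Take any $\mu^*\in(0,\frac1{12})$ and put $\delta^*:=\frac{1-12\mu^*}{14}<\frac{2-\sqrt2}{8}$. There is an $\varepsilon^*>0$, depending only on $\mu^*$, such that the following holds whenever (H1) is satisfied, $0<\mu<\mu^*$, $0<\varepsilon<\varepsilon^*$ and $\delta<\delta^*$.
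\begin{enumerate}
\item[(i)] System~\eqref{eq:firstorder} has two orbits, one for each $u_0$ in~\eqref{eq:u0}, that are homoclinic to the background orbit $(\kappa\xi,\hat u_b(\kappa\xi)/\mu,\varepsilon\hat u_b'(\kappa\xi),0,0)$.
\item[(ii)] Up to an error that is $\mathcal{O}(\varepsilon^{3/2})$ uniformly in $\xi$, $\mu$, $f$ and $g$, their components $(u,v)$ equal
\[
\begin{cases}
\left(u_0,\ \dfrac{3}{2u_0}\sech^2(\xi/2)\right), & |\xi|<1/\sqrt\varepsilon,\\[3mm]
\left(\dfrac{\hat u_b(\kappa\xi)-(\hat u_b(0)-\mu u_0)\,\hat u_\pm(\kappa\xi)}{\mu},\ 0\right), & \pm\xi\ge1/\sqrt\varepsilon .
\end{cases}
\]
\item[(iii)] We have $|\hat u_\pm(x)|\le e^{-(1-2\delta)|x|}$ for $\pm x\ge0$, and $\sup_{\mathbb{R}}\sqrt{(\hat u_b-1)^2+(\hat u_b')^2}\le\frac{10\delta}{1-2\delta}$.
\item[(iv)] Through~\eqref{eq:scaling}, each orbit gives a stationary pulse solution of~\eqref{eq:model} that is asymptotic to $(a\hat u_b(x),0)$ as $x\to\pm\infty$.
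\end{enumerate}
\end{corollary}

\begin{remark}
The arXiv version of~\cite{BCD} prints $\xi$ for the first component of the background orbit in (i), and $\sqrt m\,x/D$ for the argument of $\hat u_b$ in (iv). The scalings require $\kappa\xi$ and $x$, as written here.
\end{remark}

\begin{remark}[\underline{Size of the coefficients}]
Lemmas~\ref{lem:riccati} and~\ref{lem:background} give
\begin{equation}\label{eq:explicit}
c_0b_0^2\ge\frac{1-\delta}{(1+\delta)^2}\ge1-3\delta .
\end{equation}
So Theorem~\ref{thm:main} applies to every $\delta<1$ if $\mu$ is small enough. For instance, with $\gamma=\frac2{25}$ it covers all $\delta\le\frac14$ and $\mu\le\frac1{30}$, with an absolute constant $\varepsilon_0$.
\end{remark}

\subsection{Proof of the existence results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a sign in~\eqref{eq:u0}. Since $c_0\le2$ and $b_0\le1/\gamma$, condition~\eqref{eq:condition} gives $\mu\le1/(6\gamma^2)$. Thus $\kappa\le C\varepsilon^2$, and we may assume $\kappa\le\frac14$.

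\medskip\noindent\emph{Step 1: the amplitude.}
Put $I_0:=3/c_0$. Then $I_0\ge\frac32$ and $b_0^2-4\mu I_0\ge\gamma/2$. On the interval $|I-I_0|\le\gamma^3/3$ we therefore have $I\ge1$ and $b_0^2-4\mu I\ge\gamma/4$. There, the positive function
\[
\mathcal{A}(I):=\frac{b_0\pm\sqrt{b_0^2-4\mu I}}{2\mu}
\]
satisfies
\begin{equation}\label{eq:A}
\mu\mathcal{A}=b_0-\frac{I}{\mathcal{A}},\qquad \mathcal{A}\ge\frac I{b_0}\ge\gamma,\qquad
\left|\frac{d\mathcal{A}}{dI}\right|=\frac1{\sqrt{b_0^2-4\mu I}}\le C,\qquad \mathcal{A}(I_0)=u_0 .
\end{equation}
For $\psi\in X$ let
\[
w_\psi:=S_\kappa\big[(1-\partial_\xi^2)(\omega+\psi)\big]=S_\kappa[\omega^2]+S_\kappa[\psi-\ddot\psi].
\]
Applying~\eqref{eq:w3} to the first term and~\eqref{eq:w1} to the second gives $|w_\psi(0)-I_0|\le C(\varepsilon^2+\|\psi\|)$. Hence, if $\varepsilon_0$ and $\rho\in(0,1]$ are small enough in terms of $\gamma$, then $A_\psi:=\mathcal{A}(w_\psi(0))$ is defined on the ball $\|\psi\|\le\rho$, and
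\begin{equation}\label{eq:A-u0}
|A_\psi-u_0|\le C(\varepsilon^2+\|\psi\|).
\end{equation}
By~\eqref{eq:w1} and~\eqref{eq:A}, the maps $\psi\mapsto w_\psi'\in L^\infty$ and $\psi\mapsto1/A_\psi\in\mathbb{R}$ are bounded and Lipschitz on this ball, with constants $C$.

\medskip\noindent\emph{Step 2: reduction to one equation.}
For $\|\psi\|\le\rho$ define
\begin{equation}\label{eq:ansatz}
v:=\frac{\omega+\psi}{A_\psi},\qquad \hat u:=b-\frac{w_\psi}{A_\psi},\qquad u(\xi):=\frac{\hat u(\kappa\xi)}{\mu}.
\end{equation}
By construction,~\eqref{eq:slow} holds and $\dot u(0)=\dot v(0)=0$. The first identity in~\eqref{eq:A} says precisely that $u(0)=A_\psi$. Since $\dot u(\xi)=\varepsilon^2\hat u'(\kappa\xi)$, it follows that
\[
\frac{u}{A_\psi}=1+\varepsilon^2E_\psi,\qquad
E_\psi(\xi):=\int_0^\xi\left(\frac{b'(\kappa\eta)}{A_\psi}-\frac{w_\psi'(\kappa\eta)}{A_\psi^2}\right)d\eta .
\]
By Step 1 and~\eqref{eq:b}, for $\|\psi\|,\|\tilde\psi\|\le\rho$,
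\begin{equation}\label{eq:E}
|E_\psi(\xi)|\le C\xi,\qquad |E_\psi(\xi)-E_{\tilde\psi}(\xi)|\le C\xi\,\|\psi-\tilde\psi\| .
\end{equation}
The remaining equation~\eqref{eq:fast}, multiplied by $A_\psi$, reads $\omega^2+\psi-\ddot\psi=(1+\varepsilon^2E_\psi)(\omega+\psi)^2$, that is,
\begin{equation}\label{eq:psi}
-\ddot\psi+\psi-2\omega\psi=N(\psi):=\psi^2+\varepsilon^2E_\psi\,(\omega+\psi)^2 .
\end{equation}

\medskip\noindent\emph{Step 3: contraction.}
Each term of $N$ contains two factors that decay like $e^{-\xi}$, and $(1+\xi)e^{-2\xi}\le2e^{-3\xi/2}$. So~\eqref{eq:E} and Lemma~\ref{lem:fast} give a constant $K=K(\gamma)$ such that, for $\|\psi\|,\|\tilde\psi\|\le\rho$,
\[
\|TN(\psi)\|\le K(\|\psi\|^2+\varepsilon^2),\qquad
\|TN(\psi)-TN(\tilde\psi)\|\le K(\|\psi\|+\|\tilde\psi\|+\varepsilon^2)\,\|\psi-\tilde\psi\| .
\]
Decrease $\varepsilon_0$ so that $2K\varepsilon_0^2\le\rho$ and $K(4K+1)\varepsilon_0^2\le\frac12$. Then $TN$ maps the closed ball $\|\psi\|\le2K\varepsilon^2$ into itself, with Lipschitz constant at most $\frac12$. Its fixed point solves~\eqref{eq:psi}, so the even extension of~\eqref{eq:ansatz} solves~\eqref{eq:stationary}. The two signs give different solutions, because $2\mu u(0)-b_0$ is nonzero and has the chosen sign.

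\medskip\noindent\emph{Step 4: estimates and positivity.}
We drop the index $\psi$ and take $\xi\ge0$. By~\eqref{eq:A-u0} we have $|A-u_0|\le C\varepsilon^2$, and hence $|u_0/A-1|\le C\varepsilon^2$. Now~\eqref{eq:est-v} follows from $u_0v-\omega=(u_0/A-1)\omega+(u_0/A)\psi$, and~\eqref{eq:est-p} follows from~\eqref{eq:w1}. Since $w(0)/A=b_0-\mu A$,
\[
\hat u-\big[b-(b_0-\mu u_0)\phi\big]=\mu(A-u_0)\phi-\frac{w-w(0)\phi}{A}.
\]
By~\eqref{eq:w2}, the right-hand side is at most $C\mu\varepsilon^2\phi$ in absolute value. Division by $\mu$ gives~\eqref{eq:est-u}.

For small $\varepsilon_0$, \eqref{eq:est-v} and~\eqref{eq:omega} imply $v>0$. Finally, $b\ge\frac12$ and $\hat u-b\to0$ as $|x|\to\infty$. If $\hat u$ were not positive, it would thus attain a nonpositive minimum on $\mathbb{R}$. At that point $L\hat u\le0$, whereas~\eqref{eq:stationary} gives $L\hat u\ge1$. Hence $u>0$.
\end{proof}

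\begin{proof}[Proof of Corollary~\ref{cor:BCD}]
Take $\gamma=(1-12\mu^*)/2$ and $\varepsilon^*=\varepsilon_0$. Then $\delta<\frac1{14}<1-\gamma$, and~\eqref{eq:explicit} gives $c_0b_0^2-12\mu>\frac{11}{14}(1-12\mu^*)>\gamma$. So Theorem~\ref{thm:main} applies, and we read its conclusions through~\eqref{eq:dictionary}.

The right-hand sides of~\eqref{eq:est-u}--\eqref{eq:est-v} tend to zero as $|\xi|\to\infty$, as do $\phi$, $\omega$ and $\dot\omega$. This proves (i) and (iv).

Next,~\eqref{eq:est-u} and~\eqref{eq:est-p} give $|u(0)-u_0|\le C\varepsilon^2$ and $|\dot u|\le C\varepsilon^2$. Thus $|u-u_0|\le C\varepsilon^{3/2}$ for $|\xi|<1/\sqrt\varepsilon$, and for the other values of $\xi$ we use~\eqref{eq:est-u} itself. Since $u_0\ge\gamma$ by~\eqref{eq:A}, estimate~\eqref{eq:est-v} gives $|v-\omega/u_0|\le C\varepsilon^2$ everywhere and $|v|\le Ce^{-1/\sqrt\varepsilon}$ for $|\xi|\ge1/\sqrt\varepsilon$. This proves (ii).

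Finally, (iii) follows from~\eqref{eq:phi} and~\eqref{eq:b}, which give the sharper bounds $e^{-(1-\delta)|x|}$ and $\sqrt5\,\delta/(1-\delta)$.
\end{proof}

\section{Discussion}\label{sec:discussion}

We obtained both stationary pulses of~\eqref{eq:model} from a single scalar fixed point equation. The line is never divided into slow and fast fields during the construction. The only property of the slow component that enters the contraction is that $u/u(0)$ has slope $\mathcal{O}(\varepsilon^2)$, and the resulting linear growth is absorbed by the decay of $v^2$. The transversality needed in a geometric proof is replaced by the fact that the quadratic in~\eqref{eq:A} has simple roots. Since no slow manifold is used, its non-compactness, which needs separate attention in non-autonomous problems~\cite{CVV}, plays no role. Neither derivatives of $f$ and $g$ nor their limits at infinity are needed.

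The symmetry (H1) remains essential to the argument, because it excludes the odd kernel element $\dot\omega$ of the fast operator. Without it, the position of the pulse would be an additional unknown. We have also treated existence only. The spectral stability of the pulses is the subject of separate theorems in~\cite{BCD}, which are not reproved here.

\end{document}
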